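# Magnetization plateaux and Dzyaloshinskii-Moriya interactions in the Shastry-Sutherland model: rigorous results in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dzyaloshinskii-Moriya (DM) interactions strongly modify the magnetization curves of finite Shastry-Sutherland clusters. Here we study their effect on the infinite plane and on the infinite tube with four spins per rung. For weakly coupled dimers, we prove that the spin-1/2 Heisenberg model has exact plateaux at 1/3 and 1/2 on the plane, and at 1/6, 1/4, 1/3 and 1/2 on the tube. We locate their edges and show that each plateau survives an interdimer DM interaction up to a fixed fraction of its width. In contrast, any nonzero intradimer DM interaction removes every plateau of nonzero magnetization, for all values of the other couplings. We also derive the scalar chirality in the field range of the 1/2 plateau, with an error bound valid when both DM interactions are present.

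## I. Introduction

Frustration can lock the magnetization of a quantum magnet at a rational value over a range of fields. The Shastry-Sutherland (SS) model [1], realized in SrCu₂(BO₃)₂ [2], is a leading example. For weakly coupled dimers its zero-field ground state is known exactly. Its fractional plateaux have been obtained from truncated expansions [3–6] and tensor networks [7], and their structure is still being investigated [8]. Rigorous phase diagrams exist when all couplings [9], or the interdimer ones [10], are of Ising type. For a tube with four spins per rung, Manmana *et al.* [11] identified several plateaux by combining exact product eigenstates, series expansions and numerics.

DM interactions are also present in the material, where they restore triplet motion [12,13]. Chen, Guo, Sengupta and Poletti [14] simulated their effect on a tube of 48 spins. They found that the intradimer term $D$ rounds the magnetization curve, while the interdimer term $D'$ narrows the plateaux and induces chirality. They concluded that both terms destroy the plateaux. However, a finite system with conserved magnetization always has a stepped curve, so such data cannot decide which plateaux persist at infinite size.

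In this work we prove that the two interactions act in qualitatively different ways. The plateaux stay exactly flat for small $D'$, whereas arbitrarily small $D$ gives them a positive slope. To our knowledge, this is the first proof of fractional plateaux in the two-dimensional SS Heisenberg model, even without DM interactions. We also compute the induced chirality. The result on $D$ holds for all couplings, including those of Ref. [14]. The other two results require sufficiently weak interdimer coupling.

Section II defines the model, and Sec. III establishes a criterion for exact plateaux. Section IV contains the three theorems and their proofs. Section V discusses their scope.

## II. The model

We label dimers by $u\in\mathbb Z^2$ (the plane) or $u\in\mathbb Z\times\mathbb Z_2$ (the tube of Refs. [11,14]). Even sites carry $A$ dimers, with axis $e_u=\hat x$. Odd sites carry $B$ dimers, with axis $e_u=\hat y$. The other unit vector is denoted $e'_u$.

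The spins $\mathbf S_{u,1}$ and $\mathbf S_{u,2}$ face the dimers $u-e_u$ and $u+e_u$, respectively. Each spin is the apex of a triangle whose base is the dimer it faces. We list the spins of a triangle $\triangle=(i,j,k)$ counterclockwise, starting at the apex, and call its apex and base dimers $u$ and $v$. Every dimer belongs to four triangles. On the tube, the two dimers of a rung share two triangles.

The Hamiltonian is

$$\mathcal H=J\sum_u\mathbf S_{u,1}\cdot\mathbf S_{u,2}+J'X+D'T+\tfrac D2W-hM, \tag{1}$$

where $J>0$, $M=\sum_iS_i^z$ and

$$X=\sum_\triangle\mathbf S_i\cdot(\mathbf S_j+\mathbf S_k),\quad T=\sum_\triangle[\mathbf S_i\times(\mathbf S_j-\mathbf S_k)]^z,\quad W=2\sum_u\mathbf d_u\cdot(\mathbf S_{u,1}\times\mathbf S_{u,2}).$$

Here $\mathbf d_A=\hat y$ and $\mathbf d_B=-\hat x$, and $T$ is the out-of-plane DM pattern allowed by the lattice symmetry [13,14]. We set $J=1$ and $\lambda=J'/J$.

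The infinite-volume ground-state energy per dimer, $\mathcal E(h)$, is concave and independent of boundary conditions. We define $m(h)=-\partial_h\mathcal E$ as a right derivative, so saturation is $m=1$.

On each dimer we use the singlet $s$, the triplets $t_+,t_0,t_-$, and the operators

$$\mathbf L=\mathbf S_1+\mathbf S_2,\qquad \mathbf N=\mathbf S_1-\mathbf S_2,\qquad \mathbf K=2\,\mathbf S_1\times\mathbf S_2=\mathrm i\big[|s\rangle\langle s|,\mathbf N\big].$$

We call $s$ and $t_+$ the *low* states, and $t_+$ a triplon. Let $b^\dagger=|t_+\rangle\langle s|$ and $n=b^\dagger b$, and let $r$ project on $t_0,t_-$. The *compression* of an operator is its block between low states:

$$\mathbf L\to n\hat z,\qquad N^+\to-\sqrt2\,b^\dagger,\qquad K^+\to\mathrm i\sqrt2\,b^\dagger,\qquad N^z,K^z\to0. \tag{2}$$

Up to a constant,

$$\mathcal H=G+\lambda(X^d+X^o)+D'T+\tfrac D2W-(h-1)M, \tag{3}$$

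with $G=\sum_u(|t_0\rangle\langle t_0|+2|t_-\rangle\langle t_-|)_u$ and

$$X^d=\tfrac12\sum_\triangle\mathbf L_u\cdot\mathbf L_v,\qquad X^o=\sum_uX_u,\qquad X_u=\tfrac12\mathbf N_u\cdot(\mathbf L_{u-e_u}-\mathbf L_{u+e_u}).$$

The operator $X^d$ conserves $G$, and $X^o$ changes it by $\pm1$.

We will use two elementary facts. First, a periodic sum of local terms with zero compression can be rearranged so that each term has zero compression. To do so, subtract from each term its compression, written as a multilinear polynomial in $n,b,b^\dagger$. These polynomials sum to zero, and conservation of $M$ is preserved. The same argument applies if the $A$ dimers are further restricted to $s$.

Second, if $O$ is Hermitian and a projector $\Pi$ satisfies $\Pi O\Pi=0$, the Cauchy-Schwarz inequality gives

$$\pm O\le\|O\|\,\big[a+2(1-\Pi)/a\big],\qquad 0<a\le1. \tag{4}$$

## III. A contour criterion for exact plateaux

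Our method belongs to quantum Pirogov-Sinai theory [15,16]. That a conservation law yields incompressibility in this setting was observed by Borgs, Kotecký and Ueltschi (see Ref. [17]). We need a version that is uniform over widely separated energy scales. We obtain it using Yarotsky's estimate for relatively bounded perturbations [18].

**Lemma.** *Let $H=\sum_u(V_u+\phi_u)$ be periodic and of finite range $R$, on the plane or the tube. Assume:*

1. *Each $V_u$ is diagonal in the dimer basis, with eigenvalues in $\{0\}\cup[\gamma,\infty)$ for some $\gamma>0$.*
2. *The set $\mathcal G$ of configurations on which all $V_u$ vanish is finite and nonempty, and all its members have magnetization $m_0$ per dimer.*
3. *$[\phi_u,M]=0$ and $\pm\phi_u\le\epsilon\,(1+\sum_{|v-u|\le R}V_v)$.*

*If $\epsilon$ is small enough, the ground-state energy per dimer of $H-yM$ is affine with slope $-m_0$ near $y=0$. The threshold for $\epsilon$ depends on $\gamma$, $R$, the period and the zero sets of the $V_u$, but not on $\|V_u\|$.*

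The proof uses the following theorem of Borgs and Imbrie [19], which extends work of Zahradník [20] to complex weights. A contour is a finite connected union $Y$ of closed unit cubes in dimension at least two, with a label from a finite set on each component of its complement. Suppose that contours have translation-invariant weights with $|\rho(Y)|\le e^{-\tau_0|Y|}$.

For a finite region $\Omega$ without holes, let $Z_g(\Omega)$ be the sum of $\prod\rho(Y)$ over families of contours in $\Omega$. The contours must touch neither each other nor the boundary, and must have matching labels with exterior label $g$. If $\tau_0$ exceeds a constant depending only on the dimension and the number of labels, there are a real number $f$ and a label $g_0$ such that

$$|Z_g(\Omega)|\le e^{-f|\Omega|+C|\partial\Omega|}\ \text{ for all }g,\qquad |Z_{g_0}(\Omega)|\ge e^{-f|\Omega|-C|\partial\Omega|}. \tag{5}$$

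Here $C$ depends only on the dimension. Taking $\Omega$ to be one cube shows that $|f|$ is uniformly bounded.

**Proof of the Lemma.**

*Step 1: cells.* Replace $V_u$ by $\sum_{|v-u|\le R}V_v$ and multiply $H$ accordingly. Group the dimers into cells $x\in\mathbb Z^d$, with $d=1$ or $2$, and rescale the energy. Distances are measured in the maximum norm. After changing $\epsilon$ by a fixed factor, we may assume:

- $H$ and all $g\in\mathcal G$ are invariant under cell translations.
- $V_x$ and $\phi_x$ act within distance 1 of $x$.
- The nonzero values of $V_x$ are at least 1, and $\pm\phi_x\le\epsilon(1+V_x)$.
- If $V$ vanishes within distance 2 of $x$, the configuration equals a single $g\in\mathcal G$ within distance 1 of $x$.

The last property holds for large cells by compactness [21]. Indeed, vanishing of $V$ on a large enough ball forces agreement with some $g$ on a given central window, and overlapping windows longer than the period determine the same $g$.

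Let $q_x$ be the magnetization of cell $x$ minus its common value in $\mathcal G$. Put $Q=\sum_xq_x$ and $\bar q=\|q_x\|$.

*Step 2: one time step.* For $\tau\ge1$, write $e^{-\tau H}=\sum_I\mathcal T_I$, where $I$ runs over sets of cells and

$$\mathcal T_I=\sum_{I_1\subset I}(-1)^{|I\setminus I_1|}\exp\Big[-\tau\Big(\sum_xV_x+\sum_{x\in I_1}\phi_x\Big)\Big].$$

Given a configuration $\sigma$, let $I'$ be the set of cells at distance greater than 2 from $I$ with $V_x(\sigma)\ne0$. These values of $V_x$ are conserved by every exponential in $\mathcal T_I$.

Following Ref. [18], replace $\phi_x$ by $z_x\phi_x$ with complex $|z_x|\le1/(\tau\epsilon)$. In the sector of $\sigma$, the Hermitian part of the operator in parentheses is at least $|I'|-|I|/\tau$. The matrix elements of $\mathcal T_I$ from $\sigma$ are therefore bounded by $(2e)^{|I|}e^{-\tau|I'|}$. They are analytic in the $z_x$ and vanish if any $z_x=0$. The Schwarz lemma in each variable gives, for $\epsilon\le e^{-\tau}/(2e\tau)$,

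$$|\langle\sigma'|\mathcal T_I|\sigma\rangle|\le(2e\tau\epsilon)^{|I|}e^{-\tau|I'|}\le e^{-\tau(|I|+|I'|)}. \tag{6}$$

*Step 3: contours.* A history $(\sigma_t,I_t)$ has weight $\prod_t\langle\sigma_t|\mathcal T_{I_t}|\sigma_{t-1}\rangle$. Call $(x,t)$ *active* if $x\in I_t$ or $V_x(\sigma_{t-1})\ne0$. Call it *bad* if it is within distance 3 of an active point of the same time slice, and *good* otherwise.

At a good point, both $\sigma_{t-1}$ and $\sigma_t$ equal one $g\in\mathcal G$ within distance 1 of $x$. Touching good points therefore have the same label $g$. The connected components of the bad set, with the adjacent labels, are contours.

Cells farther than 1 from $I_t$ are frozen during step $t$. With these cells fixed, each exponent in $\mathcal T_{I_t}$ splits into operators on disjoint sets of cells, one for each contour. Hence the weight factorizes over contours. Each factor obeys (6) and conserves the magnetization of its own slice. Since activity is a local property, histories of nontouching contours with matching labels can be combined independently.

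Let $\rho(Y)$ be the total weight of the histories whose only contour is $Y$. There are at most $C^{|Y|}$ of them, and every bad point is within distance 5 of $I_t\cup I'_t$. Thus

$$|\rho(Y)|\le C^{|Y|}e^{-\tau|Y|/11^d},$$

and (5) applies once $\tau$ is large.

*Step 4: lower bound in each sector.* Let $H_\Lambda$ contain the terms supported in a box $\Lambda$, and let $E_\Lambda(Q)$ be its lowest energy at given $Q$. Expand $\langle\sigma|e^{-\ell\tau H_\Lambda}|\sigma\rangle$ in histories. In addition to the bad points above, declare bad the slices $t=1,\ell$ and all points within distance 4 of $\Lambda^c$. This shell has $\Sigma\le C(\ell|\partial\Lambda|+|\Lambda|)$ points. Let $\Gamma$ be the bad component containing it.

Consider any other contour $Y$, with slices $Y_t$, in a history of nonzero weight. The sum $\sum_{x\in Y_t}q_x$ is conserved during step $t$. It is also unchanged on passing from $Y_t$ to $Y_{t+1}$, because $q_x(\sigma_t)=0$ on their symmetric difference. Since $Y_1$ is empty, this sum always vanishes.

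Thus $\Gamma$ carries the whole of $Q(\sigma)$ in every slice, which forces $|\Gamma|\ge\ell|Q|/\bar q$.

At fixed history on $\Gamma$, the remaining sum is a product of factors $Z_g(\Omega)$ with total boundary at most $C|\Gamma|$. There are at most $C^k$ choices of $\Gamma$ and its history with $|\Gamma|=k$. For large $\tau$, (5) and (6) give

$$\langle\sigma|e^{-\ell\tau H_\Lambda}|\sigma\rangle\le e^{-f\ell|\Lambda|+\tau\Sigma}\sum_{k\ge\ell|Q|/\bar q}\big(Ce^{-\tau/11^d}\big)^k\le2e^{-f\ell|\Lambda|+\tau\Sigma-\ell|Q|/\bar q}.$$

Summing over $\sigma$ in the sector and letting $\ell\to\infty$, we obtain

$$\tau E_\Lambda(Q)\ge f|\Lambda|+|Q|/\bar q-O(|\partial\Lambda|). \tag{7}$$

*Step 5: upper bound at $Q=0$.* Let $\Lambda'$ consist of the cells at distance at least 5 from $\Lambda^c$. Then

$$Z_{g_0}(\Lambda\times\{1,\dots,\ell\})=\langle g_0|(e^{-\tau H'}\Pi')^{\ell-2}|g_0\rangle.$$

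Here $H'=\sum_xV_x+\sum_{x\in\Lambda'}\phi_x$, with the exterior of $\Lambda$ frozen to $g_0$. The projector $\Pi'$ imposes $V_x=0$ outside $\Lambda'$. Both operators conserve $Q$, and $\|H'-H_\Lambda\|=O(|\partial\Lambda|)$. Bounding the product by operator norms in the sector $Q=0$ and using the second inequality in (5) gives

$$\tau E_\Lambda(0)\le f|\Lambda|+O(|\partial\Lambda|).$$

Together with (7), this shows that $H-yQ$ has energy $f/\tau$ per cell for all $|y|\le1/(\tau\bar q)$. ∎

## IV. Results

### A. Magnetization plateaux and interdimer DM interactions

**Theorem 1.** *For every $\eta>0$ there is $c>0$ such that the following holds for each row of the table. If $D=0$, $0<\lambda\le c$ and $|D'|\le c\lambda^p$, then*

$$m(h)=m_0\qquad\text{for}\qquad h_-+\eta\lambda^p\le h\le h_+-\eta\lambda^p .$$

*The edges are asymptotically exact: $m(h_\pm\pm\eta\lambda^p)=m_\pm$.*

| Lattice | $m_0$ | $p$ | $h_-$ | $h_+$ | $m_-$ | $m_+$ |
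|---|---|---|---|---|---|---|
| both | 1/2 | 1 | $1$ | $1+2\lambda$ | 0 | 1 |
| plane | 1/3 | 2 | $1-\lambda^2$ | $1+\lambda^2/2$ | 0 | 1/2 |
| tube | 1/4 | 2 | $1-\lambda^2$ | $1$ | 0 | 1/2 |
| tube | 1/6 | 3 | $1-\lambda^2-\lambda^3/2$ | $1-\lambda^2+\lambda^3/4$ | 0 | 1/4 |
| tube | 1/3 | 3 | $1+5\lambda^3/4$ | $1+2\lambda^3$ | 1/4 | 1/2 |

The last row is the narrow plateau reported in Ref. [11] that could not be resolved in Ref. [14].

**Proof.** We split $\mathcal H$ exactly into a classical part and a remainder, solve the classical problem, and apply the Lemma. The low-order interactions are familiar from Refs. [3–5,11]. We derive them here because we also need to bound the remainder.

*Step 1: a local change of basis.* For $p=1$ none is needed. For $p=2,3$ we use a finite-depth version of the conjugation method of Ref. [16]. Define

$$\Theta_u=-\tfrac{\mathrm i}2\mathbf K_u\cdot(\mathbf L_{u-e_u}-\mathbf L_{u+e_u}),\qquad\Theta=\sum_u\Theta_u,$$

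so that $[G,\Theta]=-X^o$. Divide the $\Theta_u$ periodically into finitely many classes, with disjoint supports within each class. Let $U$ be the product of the $e^{\lambda\Theta_u}$, taken class by class.

The unitary $U$ commutes with $M$. It maps each local term to an operator of fixed finite support that is analytic in $\lambda$. Therefore

$$U^\dagger(G+\lambda X)U=G+\lambda X^d+\lambda^2X^{(2)}+\lambda^3X^{(3)}+O(\lambda^4),$$

with the error bounded in norm term by term. The second-order coefficient is

$$X^{(2)}=[X^d,\Theta]+\tfrac12[X^o,\Theta]+[G,\Theta'],$$

where $\Theta'$ comes from the ordering of the classes.

Let $P$ project on the low states. From (2) and $N^zs=t_0$,

$$X^oP=\tfrac12\sum_w|t_0\rangle_w\big(\alpha_w\langle s|_w-\beta_w^\dagger\langle t_+|_w\big)P,$$

where $\alpha_w=n_{w-e_w}-n_{w+e_w}$ and $\beta_w=b_{w+e'_w}-b_{w-e'_w}$. The resulting states have $G=1$, so $\Theta P=-X^oP$. Only the middle commutator in $X^{(2)}$ has a nonzero compression, which equals $-P(X^o)^2P$:

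$$H_2=-\tfrac14\sum_w\big[\alpha_w^2(1-n_w)+\beta_w\beta_w^\dagger n_w-\alpha_w(\beta_w^\dagger b_w+\beta_wb_w^\dagger)\big]. \tag{8}$$

We extend $H_2$ to all states by reading $bb^\dagger$ as $1-n$.

On the plane, between low states without adjacent triplons, the bracket in (8) equals $\alpha_w^2+2n_w$. This replacement gives

$$H_2^{\rm cl}=-\sum_un_u+\tfrac12\sum_wn_{w-e_w}n_{w+e_w}.$$

On the tube, $\alpha_w=0$ for $B$ dimers and $\beta_w=0$ for $A$ dimers. Let $n_x$ and $n_x^A$ be the occupations of the $B$ and $A$ dimers of rung $x$. The same restriction gives

$$H_2^{\rm cl}=-\sum_xn_x+\tfrac12\sum_xn_xn_{x+2}.$$

Since the last term of (8) is absent on the tube, each term of $H_2-H_2^{\rm cl}$ there lies between $0$ and $\frac12n_w\sum_{v\sim w}n_v$.

*Step 2: third order on the tube.* Here $X$ and $U$ conserve the total spin of every $B$ dimer. Hence $X^{(3)}$, restricted to low states $\sigma$ with singlets on all $A$ dimers, is diagonal.

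For such a state, $U\sigma=\sigma-\lambda\xi+O(\lambda^2)$, where $\xi=X\sigma=\sum_{w\in A}\xi_w$, $\xi_w=X_w\sigma$ and $G\xi=\xi$. The second-order part of $U\sigma$ cancels from the energy at order $\lambda^3$. This leaves

$$\langle\sigma|X^{(3)}|\sigma\rangle=\langle\xi|X^d|\xi\rangle=\sum_w\langle\xi_w|X^d|\xi_w\rangle .$$

There are no cross terms because $X^d$ preserves the set of triplet dimers.

Take $w$ on rung $x$. If at least one of the $B$ dimers on rungs $x\pm1$ is occupied, then $\|\xi_w\|^2=1/2$. Moreover, $\xi_w$ is an eigenvector of $\mathbf L_w\cdot(\mathbf L_{w-\hat x}+\mathbf L_{w+\hat x})$, with eigenvalue $-1$ for one occupied neighbor and $+1$ for two. The legs therefore contribute $-\frac14(n_{x-1}+n_{x+1})+\frac34n_{x-1}n_{x+1}$. The rung contributes $n_x\langle\xi_w|L_w^z|\xi_w\rangle=\frac14n_x(n_{x-1}+n_{x+1})$. In total,

$$H_3=\sum_x\big(-\tfrac12n_x+\tfrac12n_xn_{x+1}+\tfrac34n_xn_{x+2}\big).$$

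*Step 3: the classical problems.* Set

$$\mathcal V=G+\tfrac\lambda2\sum_\triangle n_un_v-(h-1)\sum_un_u+\lambda^2H_2^{\rm cl}+\lambda^3H_3,$$

keeping $H_2^{\rm cl}$ only for $p\ge2$ and $H_3$ only for $p=3$. We write $\mathcal V$ as a sum of local terms that can be minimized simultaneously. The term $G$ forces unoccupied dimers to be singlets. We will use the identity

$$-\sum_un_u=\text{const}+\tfrac14\sum_\triangle\big[(1-n_u)(1-n_v)-n_un_v\big]. \tag{9}$$

*(i) $p=1$.* With $h=1+\mu\lambda$, each triangle carries $\lambda[\frac12n_un_v-\frac\mu4(n_u+n_v)]$. The minimizers are the empty lattice for $\mu<0$, the two checkerboards for $0<\mu<2$, and the full lattice for $\mu>2$.

*(ii) $p=2$, plane.* Let $h=1+(\nu-1)\lambda^2$ and $n_\pm=n_{w\pm e_w}$. Each dimer lies in three of the triples $\{w,w\pm e_w\}$. Each triple therefore carries

$$\tfrac\lambda2n_w(n_-+n_+)+\lambda^2\big[\tfrac12n_-n_+-\tfrac\nu3(n_-+n_w+n_+)\big]. \tag{10}$$

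For $\nu<0$ the lattice is empty. For $\nu>3/2$, put $\nu=3/2$ in (10) and rewrite the excess field using (9). The common minimizers are then the two checkerboards.

For $0<\nu<3/2$, (10) is minimal exactly when the triple contains one triplon. This holds for all triples if and only if the rods $\{u,u\pm e'_u\}$ centered on the triplons tile $\mathbb Z^2$. Vertical rods have even centers and horizontal rods have odd centers.

By symmetry, suppose there is a vertical rod. The odd sites beside its center cannot be centers of horizontal rods, so they are ends of vertical rods. Continuing gives a band of vertical rods with centers $(x,y_x)$ and $|y_{x+1}-y_x|=1$.

The even site $(x,y_x+2)$ must be the end of a horizontal rod. This requires $y_{x+1}$ or $y_{x-1}$ to equal $y_x-1$, so $y_x$ has no local minimum. Likewise it has no local maximum. The band is thus a straight diagonal, and it forces parallel bands of horizontal rods on both sides. Repeating the argument, triplons occupy every third diagonal. There are six such patterns, all with $m=1/3$.

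*(iii) $p=2$, tube.* With $h=1+(\nu-1)\lambda^2$, the coefficient of $\lambda^2$ is

$$(1-\nu)\sum_xn_x^A+\sum_x\big[\tfrac12n_xn_{x+2}-\tfrac\nu2(n_x+n_{x+2})\big].$$

For $\nu<0$ the lattice is empty. For $0<\nu<1$ the minimizers have $n_x^A=0$ and $n_{x+2}=1-n_x$, giving four patterns with $m=1/4$. For $\nu>1$, put $\nu=1$, which forbids $n_x=n_{x+2}=0$, and apply (9) to the excess. Only the checkerboard on the $B$ dimers remains.

*(iv) $p=3$.* For the 1/6 plateau, take $h=1-\lambda^2+(\nu-\frac12)\lambda^3$ and $\tilde n_x=n_x$. For the 1/3 plateau, take $h=1+(2-\nu)\lambda^3$ and $\tilde n_x=1-n_x$. Move the $O(\lambda^3)$ field on the $A$ dimers into the remainder. In both cases the energy of the $B$ dimers is, up to a constant,

$$\lambda^3\sum_x\Big[\big(\tfrac1{2\lambda}+\tfrac34\big)\tilde n_{x-1}\tilde n_{x+1}+\tfrac14\tilde n_x(\tilde n_{x-1}+\tilde n_{x+1})-\tfrac\nu3(\tilde n_{x-1}+\tilde n_x+\tilde n_{x+1})\Big].$$

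For $\nu<0$ the minimizer is $\tilde n=0$. For $0<\nu<3/4$ the minimizers are the three translates of $100100\ldots$. For $\nu>3/4$, put $\nu=3/4$ and rewrite the excess using

$$-\sum_x\tilde n_x=\text{const}+\tfrac12\sum_x\big[(1-\tilde n_{x-1})(1-\tilde n_{x+1})-\tilde n_{x-1}\tilde n_{x+1}\big].$$

The minimizers are then the four translates of $11001100\ldots$.

A triplon on an $A$ dimer costs at least a constant times $\lambda^2$. In the first case $\mathcal V$ contains $\lambda^2n_x^A$. In the second case the claim follows from

$$n_x^A\le n_x^A(n_{x-1}+n_{x+1})+\tilde n_{x-1}\tilde n_{x+1}.$$

The magnetization of a minimizer is therefore half its $B$ filling, as listed in the table.

In every case, subtract from each local term its minimum and divide by $\lambda^p$. For small $\lambda$ and the fields in the theorem, the resulting $V_u$ satisfy assumptions 1 and 2 of the Lemma. Their zero sets are fixed, and $\gamma$ depends only on $\eta$.

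*Step 4: the remainder.* Below, $r$, $nn$ and $n^A$ denote sums of $r_u$, of $n_un_v$ over triangles, and of $n_x^A$ near a given term. Up to constants, the nearby terms of $\mathcal V$, minus their minima, dominate $r$. They also dominate $\lambda\,nn$ if $p\ge2$, and $\lambda^2n^A$ if $p=3$.

For $p=1$, the remainder other than $D'T$ consists of terms of order $\lambda$ with zero compression. By (4) with $a=\sqrt\lambda$, each lies between $\pm C\sqrt\lambda(\lambda+r)$.

For $p=2,3$, the local remainder terms have the following two-sided bounds.

- The terms of $\lambda(X^d-\frac12\sum n_un_v)$ annihilate the low states. They are bounded by $C\lambda r$.
- Terms of order $\lambda^2$ with zero compression are bounded by $C\sqrt\lambda(\lambda^3+r)$, using (4) with $a=\lambda^{3/2}$. These include $\lambda^2(X^{(2)}-H_2)$ and $(h-1)(M-\sum n_u)$.
- On the tube, the terms of $\lambda^2(H_2-H_2^{\rm cl})$ are bounded by $C\lambda^2nn$. On the plane, where $p=2$, (4) with $a=\sqrt\lambda$ bounds them by $C\sqrt\lambda(\lambda^2+r+\lambda\,nn)$.
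- For $p=3$, the remaining terms of order $\lambda^3$ vanish between the states of Step 2. By (4) with $a=\sqrt\lambda$, they are bounded by $C\sqrt\lambda(\lambda^3+r+\lambda^2n^A)$.
- The Taylor remainder and $D'U^\dagger TU$ have local norms $O(\lambda^{p+1})$ and $O(|D'|)$.

All these terms conserve $M$. After division by $\lambda^p$, assumption 3 holds with $\epsilon=C(\sqrt\lambda+|D'|/\lambda^p)$, where $C$ depends only on $\eta$. The Lemma completes the proof. ∎

### B. Effect of intradimer DM interactions

Terms that break the conservation of $M$ are known to tilt plateaux in solvable clusters and chains [22], and Ref. [14] observed this numerically. The following bound holds for the infinite system, with no weak-coupling assumption.

**Theorem 2.** *For arbitrary $J'$, $D'$ and $D$, on either lattice, put*

$$C_h=2J+|h|+|D|+32(|J'|+|D'|).$$

*Then, for $0\le h_1<h_2$,*

$$m(h_2)-m(h_1)\ge\frac{D^2\,m(h_1)^4}{9\,C_{h_2}^3}\,(h_2-h_1). \tag{11}$$

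*In particular, if $D\ne0$, there is no plateau at nonzero magnetization, and saturation is not reached at any finite field.*

**Proof.** We use a variational form of Bogoliubov's inequality twice. Let $W'=\sum_u(\hat z\times\mathbf d_u)\cdot\mathbf K_u$. Since $[K^x,K^y]=\mathrm iL^z$, the operators $(W,W',M)$ obey the angular momentum algebra.

Take a ground state $\psi$ of a finite periodic system. Let $\mathcal E$, $w$ and $m$ be its values of $\mathcal H$, $W$ and $M$ per dimer. In the state $\psi_\theta=e^{-\mathrm i\theta W'}\psi$, the last two become

$$w_\theta=w\cos\theta+m\sin\theta,\qquad m_\theta=m\cos\theta-w\sin\theta .$$

The norm of $[W',[W',\mathcal H]]$ per dimer is at most $C_h$. Indeed, the three single-dimer terms contribute at most $2J$, $|h|$ and $|D|/2$. Each of the two triangles per dimer contributes at most $16(|J'|+|D'|)$, because $\|K^a\|=1$. The energy is stationary at $\theta=0$, so $\psi_\theta$ has energy per dimer at most $\mathcal E+C_h\theta^2/2$.

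A spin rotation by $\pi$ about $z$ reverses $D$. We may therefore take $D>0$, and $\mathcal H-DW$ has the same ground-state energy as $\mathcal H$. Testing it on $\psi_\theta$ gives

$$D(w\cos\theta+m\sin\theta)\le C_h\theta^2/2 .$$

Setting $\theta=0$ shows that $w\le0$. Now choose $\theta=Dm/C_h$, so that $|\theta|\le1$ and $m\sin\theta\ge\frac56m\theta$. This yields

$$|w|\ge\frac{Dm^2}{3C_h}. \tag{12}$$

Next, test $\mathcal H-yM$ on $\psi_\theta$ with $\theta=-yw/C_h$:

$$\mathcal E(h+y)\le\mathcal E(h)-ym-\frac{y^2w^2}{2C_h}+O(|y|^3).$$

The error is uniform in the volume. Insert (12) and take the thermodynamic limit at a field where the limiting $\mathcal E$ is twice differentiable. By concavity this includes almost every field, and the finite-volume magnetization converges to $m(h)$ there. We obtain

$$m'(h)\ge \frac{D^2m(h)^4}{9C_h^3}$$

almost everywhere. The function $m$ is nondecreasing, and time reversal makes it nonnegative for $h\ge0$. Integration gives (11). ∎

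The power $D^2$ cannot be improved, as isolated dimers at $h>J$ show.

The tilted plateaux remain visible for small $D$. Since $\mathcal E$ is even and concave in $D$, and $\|K^a\|=1$,

$$\mathcal E(h,0)-|D|/2\le\mathcal E(h,D)\le\mathcal E(h,0).$$

Concavity in $h$ then gives $|m-m_0|\le|D|/(2\Delta)$ at distance $\Delta$ inside any plateau of Theorem 1.

### C. Chirality induced by competing DM interactions

Following Ref. [14], we define $\chi_\triangle=8\,\mathbf S_i\cdot(\mathbf S_j\times\mathbf S_k)$. Let $\omega$ be the number of triangles joining the same two dimers as $\triangle$. Thus $\omega=2$ for triangles of the tube with base on an $A$ dimer, and $\omega=1$ otherwise.

**Theorem 3.** *Fix $\eta>0$ and let $h=J+\mu J'$, with $J'>0$ and $\eta\le\mu\le2-\eta$. Put $\delta=D/J'$, $\delta'=D'/J'$ and $\zeta^2=\lambda+\delta^2+\delta'^2$. For small $\zeta$, in any ground state of a large periodic system with even sides, the chirality averaged over the triangles with a given type of base is*

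$$\bar\chi=-\frac{4\omega}{4-\omega}\,\frac{D'}{J'}+O(\zeta^2). \tag{13}$$

*The constant in the error depends only on $\eta$.*

**Proof.** Write $\mathbf S_i=\frac12(\mathbf L_u\pm\mathbf N_u)$ and $\mathbf S_j-\mathbf S_k=\pm\mathbf N_v$, and let $\varsigma$ be the product of the two signs. Both signs differ between the two triangles of a rung, so these triangles have the same $\varsigma$. Define

$$\kappa_\triangle=\mathrm i\varsigma(b_u^\dagger b_v-b_v^\dagger b_u).$$

By (2), the compression of $\chi_\triangle$ is $2\kappa_\triangle$, and that of the corresponding term of $T$ is $\kappa_\triangle/2$. Within the low states, the chirality is thus proportional to the triplon hopping generated by $D'$.

We first bound the density of defects. Up to a constant,

$$\mathcal H/\lambda=G/\lambda+V+X'+\delta'T+\tfrac\delta2W,$$

$$V=\sum_\triangle\big[\tfrac{2-\mu}4n_un_v+\tfrac\mu4(1-n_u)(1-n_v)\big],$$

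where the terms of $X'$ are bounded and have zero compression. A checkerboard has zero expectation value, so the ground-state energy is nonpositive.

Let $\Pi$ project on the two low checkerboard states in a ball of radius 4 around a given dimer. Then $1-\Pi$ is bounded by a constant times the nearby terms of $G+V$. The terms of $T$ and $W$ at the center vanish when sandwiched by $\Pi$.

Apply (4) to $X'$, $T$ and $W$, with $a$ a large multiple of $\lambda$, $|\delta'|$ and $|\delta|$, respectively. This bounds $\mathcal H/\lambda$ below by $\frac12(G/\lambda+V)$ minus $C\zeta^2$ per dimer. Denoting spatially averaged ground-state expectations by $\langle\cdot\rangle$, we find

$$\langle1-\Pi\rangle\le C\zeta^2,\qquad\langle r_u\rangle\le C\lambda\zeta^2\le C\zeta^4. \tag{14}$$

By (4), a bounded local operator therefore has average $O(\zeta)$ if it vanishes when sandwiched by $\Pi$. It has average $O(\zeta^2)$ if its compression vanishes.

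Let $F$ be the change in $V$ when a triplon moves from $v$ to $u$. It depends only on the other dimers, and equals $-F_0(n_u-n_v)$ on a checkerboard, with $F_0=(4-\omega)/2$. Put

$$\mathcal O=\varsigma F(b_u^\dagger b_v+b_v^\dagger b_u).$$

In an eigenstate, $\langle\mathrm i[\mathcal H,\mathcal O]\rangle=0$. The contributions to this identity are as follows.

- $[G,\mathcal O]=0$.
- $\mathrm i[V,\mathcal O]=F^2\kappa_\triangle$. The projector on $F^2\ne F_0^2$ commutes with $\kappa_\triangle$ and is at most $1-\Pi$. The average is therefore $F_0^2\langle\kappa_\triangle\rangle+O(\zeta^2)$.
- $\mathrm i[X',\mathcal O]$ has zero compression, because $\mathcal O$ commutes with the low-state projectors. Its average is $O(\zeta^2)$.
- $\Pi\,\mathrm i[T,\mathcal O]\,\Pi=-\omega F(n_u-n_v)\Pi=\omega F_0\Pi$, since only the triangles joining $u$ and $v$ can undo the hop. The average is $\omega F_0+O(\zeta)$.
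- $\Pi\,\mathrm i[W,\mathcal O]\,\Pi=0$, since this operator changes $M$ and its support is too small to connect the two checkerboards. Its average is $O(\zeta)$.

Adding these terms with their coefficients gives

$$F_0^2\langle\kappa_\triangle\rangle+\delta'\omega F_0=O(\zeta^2).$$

Since $\bar\chi=2\langle\kappa_\triangle\rangle+O(\zeta^2)$, Eq. (13) follows. ∎

The leading term dominates when $J'/J+(D/J')^2\ll|D'|/J'\ll1$. On the plane it gives $\bar\chi\simeq-4D'/(3J')$. On the tube it gives

$$\bar\chi_A\simeq-\frac{4D'}{J'},\qquad\bar\chi_B\simeq-\frac{4D'}{3J'}.$$

The unequal response of the two kinds of plaquettes, noticed in Ref. [14], thus tends to the ratio 3 in this regime. The intradimer interaction enters only through the error term, which quantifies the robustness of the chirality against $D$.

## V. Conclusion and Discussion

We have proved that the SS Heisenberg model with weakly coupled dimers has exact fractional plateaux on the plane and on the tube, and we have located their edges. Each plateau survives an interdimer DM interaction up to a fixed fraction of its width. An intradimer DM interaction of any strength instead gives a positive slope wherever $m\neq0$, for all couplings. Theorems 1 and 3 together show that an exactly flat 1/2 plateau coexists with nonzero scalar chirality.

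The constant $c$ of Theorem 1 has not been evaluated. We do not claim that Theorems 1 and 3 reach the value $J'/J=0.5$ used in Ref. [14], or the couplings of SrCu₂(BO₃)₂. We have not determined the value of $D'$ at which a plateau closes, and Theorem 2 does not address $m=0$. The narrow field windows between the plateaux are also left unresolved. On the plane these would contain the low-density plateaux, for which crystals of bound triplets [7,8] may require a different starting point.

## References

[1] B. S. Shastry and B. Sutherland, Physica B **108**, 1069 (1981).

[2] H. Kageyama *et al.*, Phys. Rev. Lett. **82**, 3168 (1999).

[3] T. Momoi and K. Totsuka, Phys. Rev. B **62**, 15067 (2000).

[4] Y. Fukumoto, arXiv:cond-mat/0012396.

[5] J. Dorier, K. P. Schmidt, and F. Mila, Phys. Rev. Lett. **101**, 250402 (2008).

[6] T. Verkholyak and J. Strečka, arXiv:2104.05797.

[7] P. Corboz and F. Mila, Phys. Rev. Lett. **112**, 147203 (2014).

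[8] I. Vinograd *et al.*, arXiv:2607.10877.

[9] Yu. I. Dublenych, Phys. Rev. Lett. **109**, 167202 (2012).

[10] T. Verkholyak, J. Strečka, F. Mila, and K. P. Schmidt, Phys. Rev. B **90**, 134413 (2014).

[11] S. R. Manmana, J.-D. Picon, K. P. Schmidt, and F. Mila, EPL **94**, 67004 (2011).

[12] O. Cépas *et al.*, Phys. Rev. Lett. **87**, 167205 (2001).

[13] J. Romhányi, K. Totsuka, and K. Penc, Phys. Rev. B **83**, 024413 (2011).

[14] T. Chen, C. Guo, P. Sengupta, and D. Poletti, arXiv:1908.07702.

[15] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[16] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

[17] D. Ueltschi, arXiv:math-ph/0103002, Sec. 3.3.

[18] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006), building on T. Kennedy and H. Tasaki, Commun. Math. Phys. **147**, 431 (1992).

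[19] C. Borgs and J. Z. Imbrie, Commun. Math. Phys. **123**, 305 (1989).

[20] M. Zahradník, Commun. Math. Phys. **93**, 559 (1984).

[21] W. Holsztynski and J. Slawny, Commun. Math. Phys. **61**, 177 (1978).

[22] V. Ohanyan, O. Rojas, J. Strečka, and S. Bellucci, arXiv:1506.02933.
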